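\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\sh}{\operatorname{sh}}

\title{A short proof of the asymptotics of $q$-Plancherel measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the law of large numbers and the central limit theorem of F\'eray and M\'eliot for the rows of a random Young diagram under the $q$-Plancherel measure. The diagram is the shape of a random semistandard tableau. Overwriting each of the first rows of this tableau with its row number gives a more probable tableau, and this one observation shows that the row lengths differ from multinomial variables by errors with uniformly exponential tails. The argument also applies to Thoma measures with distinct parameters.
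\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The $q$-Plancherel measure $M_{n,q}$ is a probability measure on Young diagrams with $n$ boxes, introduced by S.~Kerov \cite{Ker92} and studied by E.~Strahov \cite{Str08}. For fixed $q<1$, its first rows grow linearly with $n$. V.~F\'eray and P.-L.~M\'eliot \cite{FM12} found their limits and proved that their fluctuations are Gaussian. Their proof goes through characters of Hecke algebras, polynomial functions on diagrams and estimates of cumulants. The first-order result is also a case of the theorem of A.~Vershik and S.~Kerov on Thoma measures \cite{VK81}, for which V.~Gorin \cite{Gor26} has recently given a shorter proof, valid in the Macdonald setting.

The central limit theorem was extended to Thoma measures by P.-L.~M\'eliot \cite{Mel11} and by A.~Bufetov \cite{Buf12}. Bufetov's proof is the simplest one known to us, and the closest to ours. Following \cite{KV86}, he obtains the diagram by applying the Robinson--Schensted--Knuth (RSK) algorithm to a random word, and he shows that the length of the $i$-th row differs from the number of letters $i$ by a quantity bounded in $L^1$. For a finite alphabet, he argues by induction on the rows, using a reflected random walk and a pairing lemma for the letters bumped from one row to the next. An infinite alphabet, which is needed for $M_{n,q}$, is then reduced to a finite one by reordering and merging letters and using Greene's theorem.

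Finite alphabets have also been studied in quantum statistics, where the Gaussian limit goes back to \cite{ARS88}. R.~O'Donnell and J.~Wright \cite{OW17} bound the mean excess of the first $k$ rows over the letter counts. They prove that it increases with $n$ and compute its limit, extending a result of \cite{ITW01}.

We keep Bufetov's comparison between rows and letters, but we prove it with one injection. We do not follow the insertion algorithm, and there is no induction and no reduction to a finite alphabet.

\subsection{Results}
Fix $0<q<1$ and put $\alpha_i=(1-q)\,q^{i-1}$ for $i\geq 1$. Let $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ be a random diagram with law $M_{n,q}$. The next two statements are Theorems 1 and 2 of \cite{FM12}.

\begin{theorem}[Law of large numbers]\label{th:lln}
For every $i\geq1$, the ratio $\lambda_i/n$ tends to $\alpha_i$ in probability as $n\to\infty$.
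\end{theorem}

\begin{theorem}[Central limit theorem]\label{th:clt}
For every $k\geq 1$, the vector
$$\left(\sqrt n\,\Big(\frac{\lambda_i}{n}-\alpha_i\Big)\right)_{1\leq i\leq k}$$
converges in law to a centered Gaussian vector with covariances
$$\delta_{ij}\,\alpha_i-\alpha_i\alpha_j=\delta_{ij}\,(1-q)\,q^{i-1}-(1-q)^2\,q^{i+j-2}.$$
\end{theorem}

For $q>1$ the same statements hold for the columns, with $q^{-1}$ in place of $q$, because $M_{n,q}(\lambda)=M_{n,q^{-1}}(\lambda')$, where $\lambda'$ is the conjugate diagram. We deduce both theorems from a bound that holds for every $n$.

\begin{theorem}[Comparison with letter counts]\label{th:coupling}
Let $w_1,\ldots,w_n$ be independent with $\proba[w_t=i]=\alpha_i$, and let $N_i$ be the number of indices $t$ with $w_t=i$. There is a diagram $\lambda$ with law $M_{n,q}$, defined on the same probability space, such that for all $k\geq1$ and $1<z<q^{-1}$,
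$$\esper\left[z^{\max_{i\leq k}|\lambda_i-N_i|}\right]\leq\prod_{r\geq1}(1-zq^r)^{-k}<\infty.$$
\end{theorem}

An approximation by a sum of independent vectors was asked for in \cite[\S1.4.3]{FM12}, and first obtained, with an $L^1$ bound, in \cite[Theorem 2]{Buf12}.

\subsection{Tools}
Apart from the classical limit theorems for independent variables, the proof uses two textbook facts: RSK is a bijection, and the principal specialization of a Schur function is given by a hook formula. Both are needed in Bufetov's approach as well, to recognize $M_{n,q}$ as the law of an RSK shape.

We record the rows of a tableau by the number $m_{ij}$ of letters $j$ in row $i$. These coordinates, and the resulting factorization of the weight of a tableau, appear in the work of J.~Kahn and M.~Gu\c{t}\u{a} \cite{KG09}. For a finite alphabet, they show that the $m_{ij}$ become independent geometric variables. Our estimate is a version, for the first $k$ rows only, of the classical bound on an irreducible character by the character of a Verma module, and its proof has the form of a Peierls argument. We have not seen it used to prove the theorems above.

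\subsection{Outline of the paper}
Section \ref{sec:measure} describes $M_{n,q}$ in terms of a random tableau. Section \ref{sec:misplaced} contains the injection and proves Theorem \ref{th:coupling}. Theorems \ref{th:lln} and \ref{th:clt} follow in Section \ref{sec:asymptotics}. Section \ref{sec:thoma}, which is not needed for them, runs the same argument for Thoma measures. We do not treat the separate results of \cite[\S6]{FM12} on Schur--Weyl measures.

\section{The $q$-Plancherel measure}\label{sec:measure}

\subsection{Definition}
For a diagram $\lambda$ with $n$ boxes, let $\dim\lambda$ be the number of standard tableaux of shape $\lambda$, let $h(u)$ be the hook length of a box $u$, and put $b(\lambda)=\sum_i(i-1)\lambda_i$. The measure is
\begin{equation}\label{eq:def}
M_{n,q}(\lambda)=\dim\lambda\;\,q^{b(\lambda)}\prod_{u\in\lambda}\frac{1-q}{1-q^{h(u)}}.
\end{equation}
This is the formula of \cite[\S2.1]{FM12}, with the generic degree written out.

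\subsection{Link with random words}
A \emph{tableau} $T$ is a filling of a diagram $\sh T$ by positive integers that increase weakly along rows and strictly down columns. Its \emph{weight} is $\alpha^T=\prod_{u}\alpha_{T(u)}$. The two facts we need are the following.

\begin{enumerate}
\item \emph{The RSK correspondence} \cite[\S7.11]{Sta99}. There is a bijection $w\mapsto(P,Q)$ from words of length $n$ in the positive integers to pairs formed by a tableau $P$ and a standard tableau $Q$ of the same shape, with $n$ boxes. The entries of $P$ are the letters of $w$, with the same multiplicities.
\item \emph{The hook formula} \cite[Corollary 7.21.3]{Sta99}. For every diagram $\lambda$,
$$\sum_{\sh T=\lambda}q^{\sum_{u}(T(u)-1)}=\frac{q^{b(\lambda)}}{\prod_{u\in\lambda}(1-q^{h(u)})}.$$
\end{enumerate}

Apply RSK to the random word $w_1\cdots w_n$ of Theorem \ref{th:coupling}. By (1), a tableau $T$ with $n$ boxes comes from exactly $\dim(\sh T)$ words, each of probability $\alpha^T$. Hence
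\begin{equation}\label{eq:law}
\proba[P=T]=\dim(\sh T)\,\alpha^T.
\end{equation}
Summing over the tableaux of a given shape, we see from (2) and \eqref{eq:def} that $\lambda=\sh P$ has law $M_{n,q}$. Moreover, $P$ contains exactly $N_i$ entries equal to $i$.

\section{Misplaced entries of tableaux}\label{sec:misplaced}

Fix $k\geq1$. Since columns increase strictly, all entries in row $i$ of a tableau are at least $i$. We call such an entry \emph{misplaced} if it is larger than $i$. For $i\leq k$ and $j>i$, let $m_{ij}(T)$ be the number of entries $j$ in row $i$ of $T$, and write $m(T)$ for the array of these numbers.

\begin{lemma}\label{lem:reset}
For every finitely supported array $m=(m_{ij})_{i\leq k,\,j>i}$ of nonnegative integers,
$$\proba[m(P)=m]\leq\prod_{i\leq k,\ j>i}q^{(j-i)\,m_{ij}}.$$
\end{lemma}

\begin{proof}
Given a tableau $T$, let $T^\circ$ be obtained by replacing every entry of row $i$ by $i$, for each $i\leq k$. The entries below row $k$ are larger than $k$, so $T^\circ$ is again a tableau, of the same shape.

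On the set of tableaux with $m(T)=m$, the map $T\mapsto T^\circ$ is injective. Indeed, the rows below row $k$ are unchanged, and each of the first $k$ rows, being weakly increasing, is determined by its length and by $m$.

Replacing an entry $j$ by $i$ divides the weight by $\alpha_j/\alpha_i=q^{j-i}$. So, on this set, \eqref{eq:law} gives
$$\proba[P=T]=\proba[P=T^\circ]\prod_{i\leq k,\ j>i}q^{(j-i)\,m_{ij}}.$$
Now sum over $T$. By injectivity, the probabilities $\proba[P=T^\circ]$ add up to at most $1$.
\end{proof}

\begin{example}
For $k=2$, the following replacement removes three misplaced entries and divides the probability by $q^{1+3+1}$:
$$T=\begin{matrix}1&1&1&1&\mathbf 2&\mathbf 4\\2&2&\mathbf 3\\3&5\end{matrix}
\qquad\longmapsto\qquad
T^\circ=\begin{matrix}1&1&1&1&1&1\\2&2&2\\3&5\end{matrix}$$
\end{example}

\begin{proof}[Proof of Theorem \ref{th:coupling}]
Let $D=\sum_{i\leq k,\,j>i}m_{ij}(P)$ be the number of misplaced entries in the first $k$ rows of $P$. No letter $i$ lies below row $i$. Thus, for $i\leq k$,
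$$\lambda_i-N_i=\sum_{j>i}m_{ij}(P)-\sum_{l<i}m_{li}(P).$$
Both sums lie between $0$ and $D$, so $|\lambda_i-N_i|\leq D$. By Lemma \ref{lem:reset},
$$\esper[z^D]\leq\sum_m\ \prod_{i\leq k,\ j>i}(zq^{j-i})^{m_{ij}}=\prod_{i\leq k,\ j>i}\frac1{1-zq^{j-i}}=\prod_{r\geq1}(1-zq^r)^{-k}.$$
The last product is finite because $zq<1$ and $\sum_r q^r<\infty$.
\end{proof}

\section{First and second order asymptotics}\label{sec:asymptotics}

\begin{proof}[Proof of Theorems \ref{th:lln} and \ref{th:clt}]
The vector $(N_1,\ldots,N_k)$ is the sum of the $n$ independent, identically distributed vectors $(\mathbf 1_{w_t=1},\ldots,\mathbf 1_{w_t=k})$. These have means $\alpha_i$ and covariances $\delta_{ij}\alpha_i-\alpha_i\alpha_j$. By the classical law of large numbers and central limit theorem, both statements hold with $N_i$ in place of $\lambda_i$. By Theorem \ref{th:coupling} and Markov's inequality, $(\lambda_i-N_i)/\sqrt n$ tends to $0$ in probability for each $i$. Slutsky's lemma then transfers both statements to the $\lambda_i$.
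\end{proof}

\section{Thoma measures}\label{sec:thoma}

The short proof does not depend on the parameters being geometric. We show that it gives the central limit theorem of \cite{Buf12,Mel11} for distinct parameters, jointly for rows and columns.

\subsection{Words with three kinds of letters}
In this section, $\omega=(\alpha,\beta,\gamma)$ consists of two nonincreasing nonnegative sequences and a number $\gamma\geq0$, with $\sum_i\alpha_i+\sum_j\beta_j+\gamma=1$. The Thoma measure is $M_n^\omega(\lambda)=\dim\lambda\;s_\lambda(\omega)$. Here the Schur function is evaluated at the specialization of the complete symmetric functions given by
$$\sum_{r\geq0} h_r(\omega)\,t^r=e^{\gamma t}\prod_{i\geq1}\frac{1+\beta_it}{1-\alpha_it}.$$

Take an alphabet made of letters $x_1,x_2,\ldots$, letters $y_1,y_2,\ldots$ and a real interval $G$. Let $\mu$ give mass $\alpha_i$ to $x_i$, give mass $\beta_j$ to $y_j$, and spread mass $\gamma$ uniformly on $G$. Fix $K,L\geq0$ and order the alphabet by
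$$x_1<\cdots<x_K<y_1<\cdots<y_L<x_{K+1}<x_{K+2}<\cdots<y_{L+1}<y_{L+2}<\cdots<G.$$
A tableau is now a filling that increases weakly along rows and columns, in which no $x_i$ is repeated in a column and no other letter is repeated in a row.

We use the generalized RSK correspondence of Kerov and Vershik \cite{KV86}, as stated in \cite[Propositions 1 and 2]{Buf12}. It is a bijection from words to pairs $(P,Q)$ as in fact (1), with this notion of tableau for $P$. If the letters are independent with law $\mu$, then $\lambda=\sh P$ has law $M_n^\omega$. Product measures are invariant under rearrangement of the letters, so \eqref{eq:law} becomes the following: on the tableaux of shape $\lambda$, the law of $P$ is $\dim\lambda$ times the product measure $\mu^{\otimes\lambda}$. Write $N(a)$ for the number of occurrences of the letter $a$ in the word.

\subsection{Asymptotics of rows and columns}

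\begin{proposition}
Assume that $\alpha_1>\cdots>\alpha_{K+1}$ and $\beta_1>\cdots>\beta_{L+1}$. There are $z>1$ and $C<\infty$, independent of $n$, and a random variable $D$ with $\esper[z^D]\leq C$, such that
$$|\lambda_i-N(x_i)|\leq D\quad(i\leq K),\qquad|\lambda'_j-N(y_j)|\leq D+K\quad(j\leq L).$$
Consequently, if $p=(\alpha_1,\ldots,\alpha_K,\beta_1,\ldots,\beta_L)$, then
$$n^{-1/2}\big((\lambda_1,\ldots,\lambda_K,\lambda_1',\ldots,\lambda_L')-np\big)$$
converges in law to a centered Gaussian vector with covariances $\delta_{ab}\,p_a-p_ap_b$.
\end{proposition}

\begin{proof}
Cut the diagram into $K+L$ \emph{lines} and a \emph{core}. For $i\leq K$, row $i$ is a line, with \emph{home letter} $x_i$. For $j\leq L$, the part of column $j$ below row $K$ is a line, with home letter $y_j$ and length $\ell_j=\max(\lambda_j'-K,0)$. The core consists of all other boxes.

For $i\leq K$, the letter $x_i$ cannot lie below row $i$, since the entries above it in its column are distinct letters among $x_1,\ldots,x_{i-1}$. It follows in the same way that, below row $K$, a letter $y_j$ with $j\leq L$ cannot lie to the right of column $j$. So the entries of each line are at least its home letter, and the core contains no home letter. Let $D$ be the number of entries in the lines of $P$ that differ from the home letter of their line. As in Section \ref{sec:misplaced}, we get $|\lambda_i-N(x_i)|\leq D$ and $|\ell_j-N(y_j)|\leq D$. This proves the two inequalities.

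Choose $z>1$ with $z\alpha_{i+1}<\alpha_i$ for $i\leq K$ and $z\beta_{j+1}<\beta_j$ for $j\leq L$, and fix a shape $\lambda$. Row $i\leq K$ is determined by its entries other than $x_i$. These are any number of each $x_m$ with $m>i$, at most one of each $y_m$, and an increasing sequence in $G$. The increasing sequences of length $r$ in $G$ have total mass $\gamma^r/r!$. If each of these entries is given an extra factor $z$, the total mass of the fillings of the row is therefore at most $\alpha_i^{\lambda_i}A_i$, where
$$A_i=e^{z\gamma/\alpha_i}\,\frac{\prod_{m\geq1}(1+z\beta_m/\alpha_i)}{\prod_{m>i}(1-z\alpha_m/\alpha_i)}<\infty.$$
For the line in column $j$, the corresponding bound is $\beta_j^{\ell_j}B_j$, where
$$B_j=e^{z\gamma/\beta_j}\,\frac{\prod_{m>K}(1+z\alpha_m/\beta_j)}{\prod_{m>j}(1-z\beta_m/\beta_j)}<\infty.$$

Put $C=\prod_{i\leq K}A_i\prod_{j\leq L}B_j$. Let $c_\lambda$ be the mass of the tableaux on the core that use no home letter. Forgetting the constraints between different pieces of the diagram, we obtain
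$$\esper\big[z^D\,\mathbf 1_{\sh P=\lambda}\big]\leq C\,\dim\lambda\;c_\lambda\prod_{i\leq K}\alpha_i^{\lambda_i}\prod_{j\leq L}\beta_j^{\ell_j}=C\;\proba[\sh P=\lambda,\ D=0].$$
The equality holds because filling every line with its home letter extends any such tableau on the core to a tableau of shape $\lambda$. Summing over $\lambda$ gives $\esper[z^D]\leq C$. The Gaussian limit follows as in Section \ref{sec:asymptotics}.
\end{proof}

\end{document}
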